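# The Kagome Antiferromagnet with Defects at Any Density: Cuts, Clusters, and Geodesic Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state energy of the classical kagome Heisenberg antiferromagnet is determined for an arbitrary arrangement of vacancies. Frustration is confined to finite clusters attached to the rest of the lattice by a single spin, and their energies add exactly. This proves, for vacancies at every concentration, the rule of satisfied clusters conjectured by Shender, Cherepanov, Holdsworth and Berlinsky. It follows from a theorem for spins of unequal length: all triangles can be closed at once if no finite region has a unique longest spin on its boundary. The theorem survives arbitrary twists of the boundary conditions. The proof replaces spin origami by nets of long geodesics on the three-sphere.

---

The classical Heisenberg antiferromagnet on the kagome lattice minimizes its energy whenever the three spins of every triangle add to zero. These constraints are exactly as numerous as the degrees of freedom [1], and the pure system meets them in a great many ways [2]. Counting therefore cannot decide whether they can still be met when defects are present.

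The question arose from $\mathrm{SrCr}_{9p}\mathrm{Ga}_{12-9p}\mathrm{O}_{19}$, which freezes far below its exchange scale even when heavily diluted [3]. Shender, Cherepanov, Holdsworth and Berlinsky [4] showed, by folding a sheet of spin triangles, that isolated defects and certain pairs leave every triangle at its own minimum energy. They called this the rule of satisfied triangles, and conjectured that the exceptions obey a similar rule for clusters. Henley [5] estimated that the single-defect construction fails beyond about 3% dilution. Yet his simulations found almost no frustration at much higher dilution, and the rare exceptions, such as a "one-eared" loop, were joined to their surroundings at one point at most. The evidence for disordered couplings is likewise numerical or based on counting [6]. Two questions remain: (1) which arrangements of defects can be satisfied, and (2) what is the energy of those which cannot?

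Regard the triangles as the vertices $v$ of a honeycomb graph, infinite or periodic, and the sites as its edges $e$. The spin $\mathbf S_e\in\mathbb R^3$ has a prescribed length $\ell_e\ge0$, with $\ell_e=0$ for a vacancy. Then

$$H=\frac J2\sum_v|\mathbf L_v|^2-J\sum_e\ell_e^2,\qquad \mathbf L_v=\sum_{e\ni v}\mathbf S_e . \tag{1}$$

The *boundary* of a set $A$ of triangles consists of the sites which it shares with triangles outside $A$. We say that $A$ obeys the *cut condition* if its boundary is entirely vacant, or if the greatest length on its boundary occurs there at least twice. We prove the following.

**1.** If every finite set of triangles obeys the cut condition, there is a state with $\mathbf L_v=0$ for all $v$. More generally, let $U$ be any set of exempt triangles. If every finite set disjoint from $U$ obeys the condition, there is a state with $\mathbf L_v=0$ for all $v\notin U$. No hypothesis that depends only on the positions of the vacancies and the ordering of the other lengths can be weaker.

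**2.** Let the lengths be 0 or 1, in any arrangement. Call a finite set $K$ of triangles a *cluster* if it has exactly one spin on its boundary and no proper subset has this property. Let $\epsilon(K)$ be the minimum of $\sum_{v\in K}|\mathbf L_v|^2$ for $K$ taken alone. There is a state in which every cluster attains $\epsilon(K)$ and every other triangle has $\mathbf L_v=0$. In a finite sample with $N_s$ spins, the ground state energy is therefore

$$H_0=-JN_s+\frac J2\sum_K\epsilon(K),\qquad \frac1{|K|}\le\epsilon(K)\le1 . \tag{2}$$

The rule of satisfied triangles holds if and only if every cluster is a single triangle.

**3.** Result 1 remains true if each spin enters its down-pointing triangle as $R_e\mathbf S_e$, with arbitrary $R_e\in SO(3)$. On a torus, $H_0$ is consequently unchanged by any rotational twist of the boundary conditions. This holds for every sample obeying the cut condition, and for every vacancy sample in which no cluster winds round the torus.

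**4.** For independent vacancies of any concentration $x$, the ground state energy per site is almost surely given by the average of Eq. (2). It equals

$$\frac{h(x)}J=-(1-x)(1-x^2)+\epsilon_6\,x^5(1-x)^7+r(x), \tag{3}$$

where $\epsilon_6\simeq0.1748$ is given by Eq. (12), and $0\le r(x)\le 5^6x^7/[2(1-5x)]$ for $x<1/5$. The first term is the prediction of the rule of satisfied triangles, which thus fails at exactly fifth order.

We now derive these statements, starting with 1 and 3.

Orient each edge from its up triangle $e^-$ to its down triangle $e^+$. Given a finite set $W$ of non-exempt triangles, merge all other triangles into one vertex. Discard the vacant edges and those with no end in $W$. Every vertex set of the resulting graph has the same boundary as some subset of $W$, and so obeys the cut condition. If $\mathbf L_v=0$ can be arranged on each such $W$, compactness of the space of spin configurations gives it on all non-exempt triangles at once. It is therefore enough to prove the following.

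*Flow theorem.* Let $G$ be a finite oriented graph with $V$ vertices, edge lengths $\ell_e>0$ and rotations $R_e\in SO(3)$. If every vertex set obeys the cut condition, there are vectors $\mathbf f_e\in\mathbb R^3$ with $|\mathbf f_e|=\ell_e$ and

$$\sum_{e^-=v}\mathbf f_e=\sum_{e^+=v}R_e\mathbf f_e\qquad\text{for every }v. \tag{4}$$

For equal lengths and $R_e=1$, this is Jain's conjecture that every bridgeless graph carries a flow of unit vectors in $\mathbb R^3$. Houdrouge, Miraftab and Morin [7] recast that conjecture in terms of nets of great circles on $S^2$. A recent preprint [8] cites two works that address it, which we have not seen. We claim no priority for that case and do not assume it. What we add is the treatment of unequal lengths and rotations, and the consequences for the magnet.

The cut condition is familiar from tropical geometry [9]. Our tools are the Morse theory of geodesics [10] and the fact that their index on a sphere is proportional to their length. The same proportionality underlies nondisplaceability results in symplectic topology [11].

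The plan is to obtain $\mathbf f_e$ as the tensions in a stationary net of geodesics on $S^3$. A topological argument will force every edge of the net to be very long, and this fixes the tensions.

Identify $S^3$ with the unit quaternions and $\mathbb R^3$ with the imaginary ones, and write $R_e\mathbf A=q_e\mathbf Aq_e^{-1}$ with $q_e\in S^3$. Fix a large integer $N$, to be specified below. A *net* consists of a point $g_v\in S^3$ for each vertex and, for each edge, a chain of points

$$x_{e,0}=g_{e^-},\quad x_{e,1},\ \dots,\ x_{e,N-1},\quad x_{e,N}=g_{e^+}q_e ,$$

with consecutive distances less than $\pi$. Nets form a finite-dimensional manifold $\mathcal M$. Joining consecutive points by shortest arcs, each traversed in time $1/N$, gives paths $\gamma_e:[0,1]\to S^3$. We use the smooth functions

$$E_e=\int_0^1|\dot\gamma_e|^2dt=N\sum_jd(x_{e,j},x_{e,j+1})^2,\qquad \tau_e=\sqrt{1+E_e}.$$

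Suppose that a net is a critical point of a function $\Phi$ of the $E_e$, with all $\partial\Phi/\partial E_e>0$. Varying the interior points shows that each path is an unbroken geodesic, $\gamma_e(t)=g_{e^-}\exp(t\mathbf A_e)$, with $|\mathbf A_e|^2=E_e$. Under $g_v\to g_v\exp\boldsymbol\xi_v$, the first variation is

$$\delta E_e=2\,(R_e\mathbf A_e\cdot\boldsymbol\xi_{e^+}-\mathbf A_e\cdot\boldsymbol\xi_{e^-}).$$

Hence Eq. (4) is solved by

$$\mathbf f_e=2\,\frac{\partial\Phi}{\partial E_e}\,\mathbf A_e . \tag{5}$$

It remains to find critical points at which these vectors have the right lengths.

We first show that short nets carry no cohomology of high degree. For a set $F$ of edges, let $\mathcal M_F$ be the manifold of nets having all $V$ vertices but only the edges in $F$. Put $T=\sum_{e\in F}\tau_e$, and let $P'$ be any combination of these $\tau_e$ with nonnegative coefficients. We claim that, for $0<b<\pi\sqrt N$ and any $a'$, the open sets $\{T<b\}$ and $\{T<b,\ P'<a'\}$ in $\mathcal M_F$ satisfy

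$$H^d(\,\cdot\,;\mathbb R)=0\qquad\text{for } d\ge 3V+2b/\pi . \tag{6}$$

To see this, take $\Phi=(b-T)^{-1}$ on the first set and $\Phi=(b-T)^{-1}+(a'-P')^{-1}$ on the second. Every step of a chain is shorter than $b/\sqrt N<\pi$, so the sublevel sets of $\Phi$ are compact. At a critical point all the paths are geodesics.

Restrict the Hessian to variations which fix the $g_v$, at a cost of $3V$ dimensions. The first variation of each $E_e$ then vanishes, and the Hessian is a positive combination of the second variations

$$2\int_0^1\left(|\nabla_t\eta|^2-E_e|\eta_\perp|^2\right)dt .$$

Here $\eta$ is the variation field along $\gamma_e$, which vanishes at both ends, and $\eta_\perp$ is its normal part. This form is positive definite once the two components of $\eta_\perp$, in a parallel frame, are orthogonal to $\sin j\pi t$ for all $j\le\sqrt{E_e}/\pi$. That requires fewer than $2\tau_e/\pi$ linear conditions. The index plus the nullity is thus less than $3V+2b/\pi$.

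On a compact regular sublevel set, a sufficiently $C^2$-small perturbation of $\Phi$ to a Morse function has all its indices below this bound. The set therefore has no homology at or above that degree [10]. Such sets exhaust the open set, which proves Eq. (6).

Next we use the cut condition to build a cohomology class of high degree. Let $\lambda_1>\dots>\lambda_m$ be the distinct lengths, and put $\lambda_{m+1}=0$. Let $F_k$ be the set of edges with $\ell_e\ge\lambda_k$, with $F_0$ empty. An edge of length $\lambda_k$ lies on a cycle in $F_k$. Otherwise it would be a bridge of $F_k$, and the vertices on one side of it would violate the cut condition. A generic linear combination of these cycles is a real conserved current $\varphi_k$, supported in $F_k$ and nonzero on every edge of length $\lambda_k$.

Let $\Omega$ be the volume form of $S^3$, normalized to total volume one. Pull it back by the map $(t,\text{net})\mapsto\gamma_e(t)$ and integrate over $t$. This gives a 2-form $\omega_e$ on $\mathcal M$. Stokes' theorem and the invariance of $\Omega$ under multiplication by $q_e$ give

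$$d\omega_e=g_{e^+}^*\Omega-g_{e^-}^*\Omega .$$

Since $\varphi_k$ is conserved, $\beta_k=\sum_e\varphi_{k,e}\,\omega_e$ is closed. Fix an integer $n>2V$ and define

$$\alpha_k=\beta_1^{d_1}\wedge\dots\wedge\beta_k^{d_k},\qquad d_j=n\,|F_j\setminus F_{j-1}| .$$

The form $\alpha_k$ is closed, has degree $D_k=2n|F_k|$, and is defined on $\mathcal M_{F_k}$. We write $\alpha=\alpha_m$ and introduce

$$P=\sum_e\ell_e\tau_e,\qquad Q=\sum_e\ell_e\,\frac{(\tau_e-\pi n)^2}{2\pi n},\qquad \Lambda=\sum_e\ell_e,$$

$$a=\pi n\Lambda-2\pi V\lambda_1,\qquad c=\pi n\Lambda+4\pi\Lambda .$$

Choose $N$ to be a multiple of $n+1$ with $\pi\sqrt N>c/\lambda_m$. Then $\{P+Q\le c\}$ is compact, and Eq. (6) applies to every $b$ used below.

The form $\alpha$ has a nonzero integral over a family of nets lying in $\{P+Q\le c\}$. To construct the family, put every $g_v=1$ and divide the time on each edge into $n+1$ equal intervals. In the $j$th interval, for $j\le n$, let $\gamma_e$ follow the half great circle

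$$(-1)^{j-1}\exp(\pi s\,\mathbf m_{e,j}),\qquad 0\le s\le1,$$

where $\mathbf m_{e,j}$ is an arbitrary unit vector. In the last interval, let it follow a fixed shortest arc from $(-1)^n$ to $q_e$. The family is parametrized by a product $\Sigma$ of 2-spheres, $n$ for each edge. On it $\pi n\le\tau_e\le\pi(n+2)$, so $P+Q\le c$.

As $\mathbf m_{e,j}$ varies, the $j$th half circle sweeps out $S^3$ once. The pullback of $\omega_e$ to $\Sigma$ is therefore $\sum_j\sigma_{e,j}$, where $\sigma_{e,j}$ is the area form of the corresponding sphere, suitably oriented and normalized to one. These forms commute and square to zero. The factor $\beta_1^{d_1}$ uses up all the spheres belonging to $F_1$, the next factor uses up those of $F_2\setminus F_1$, and so on. Hence

$$\int_\Sigma\alpha=\prod_{k=1}^m\Big(d_k!\prod_{e\in F_k\setminus F_{k-1}}\varphi_{k,e}^{\,n}\Big)\neq0 . \tag{7}$$

On the other hand,

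$$\alpha\ \text{is exact on}\ \{P<a\}. \tag{8}$$

This is the step which accommodates unequal lengths. Put

$$T_k=\sum_{e\in F_k}\tau_e,\qquad b_k=\pi\,(n|F_k|-2V),$$

$$P_k=\sum_{j\le k}(\lambda_j-\lambda_{j+1})\,T_j,\qquad a_k=\sum_{j\le k}(\lambda_j-\lambda_{j+1})\,b_j ,$$

so that $P_m=P$ and $a_m=a$. We show by induction that $\alpha_k$ is exact on $\{P_k<a_k\}\subset\mathcal M_{F_k}$. Note that $3V+2b_k/\pi=D_k-V\le D_k-1$. For $k=1$ the set is $\{T_1<b_1\}$, and Eq. (6) gives the claim.

For $k>1$, consider the subsets $X=\{P_{k-1}<a_{k-1}\}$ and $Y=\{T_k<b_k\}$ of $\mathcal M_{F_k}$. The form $\alpha_k$ is exact on $X$, because its factor $\alpha_{k-1}$ is. By Eq. (6) it is exact on $Y$, and also $H^{D_k-1}(X\cap Y)=0$. The Mayer–Vietoris sequence

$$H^{D_k-1}(X\cap Y)\to H^{D_k}(X\cup Y)\to H^{D_k}(X)\oplus H^{D_k}(Y)$$

then shows that $\alpha_k$ is exact on $X\cup Y$. This union contains $\{P_k<a_k\}$, which completes the induction.

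Equations (7) and (8) show that the family $\Sigma$ cannot be deformed into $\{P<a\}$. We deduce that, for some $s\in[0,1]$, the function $P+sQ$ has a critical point in the compact set

$$\mathcal K=\{P+Q\le c,\ P\ge a\}.$$

Suppose not. Then at each point of $\mathcal K$ the segment joining the covectors $dP$ and $d(P+Q)$ misses zero, so there is a direction in which both functions decrease. A partition of unity gives a compactly supported vector field along which neither function increases anywhere, and along which $P$ decreases on $\mathcal K$ at a rate bounded away from zero. Its flow carries $\{P+Q\le c\}$, and with it $\Sigma$, into $\{P<a\}$ in finite time. This is a contradiction.

At the critical point we have $Q\le c-a$, and $c-a$ does not depend on $n$. Hence $\tau_e=\pi n+O(\sqrt n)$ on every edge. The function $P+sQ$ is strictly increasing in each $E_e$, so Eq. (5) gives a solution of Eq. (4),

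$$\mathbf f_e=\ell_e\left[1+s\,\frac{\tau_e-\pi n}{\pi n}\right]\frac{\mathbf A_e}{\tau_e},\qquad |\mathbf f_e|=\ell_e\left[1+O(n^{-1/2})\right]. \tag{9}$$

Equation (4) is linear and independent of $n$. A convergent subsequence as $n\to\infty$ therefore solves it with $|\mathbf f_e|=\ell_e$ exactly. This proves the flow theorem.

The sharpness asserted in result 1 follows from the Gauss law [5]. Without twists, and with opposite signs for up and down triangles,

$$\sum_{v\in A}\pm\mathbf L_v=\sum_{e\in\partial A}\pm\mathbf S_e . \tag{10}$$

Suppose that $A$ has a unique longest boundary spin. Multiply that length, and all lengths at least as great, by a large constant. The ordering is unchanged, but the right side of Eq. (10) can no longer vanish.

Result 1 covers disorder which is neither weak nor dilute. Let the impurity spins be shorter than the host spins but otherwise arbitrary. The cut condition then holds whenever each nonempty finite set of triangles has at least two host spins on its boundary. For example, one of the three sublattices of the infinite kagome lattice may be filled entirely with spins of arbitrary shorter lengths. The host spins form infinite chains passing through every triangle, and a chain which meets a finite set leaves it twice.

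We turn to result 2, and consider the graph of occupied edges. A cluster $K$ is connected, since otherwise one of its components would have exactly one boundary spin. It has no internal bridge, since the side of that bridge away from the boundary spin would be a smaller set of the same kind. Its only exit is a bridge. Thus $K$ is a 2-edge-connected component of the graph, and distinct clusters are disjoint. It follows that $\sum_v|\mathbf L_v|^2\ge\sum_K\epsilon(K)$ in every state of a finite sample.

To attain this bound, let $U$ be the union of all clusters. A finite set with exactly one boundary spin contains a minimal such set, which is a cluster. Every finite set disjoint from $U$ therefore obeys the cut condition, and result 1 gives a state with $\mathbf L_v=0$ outside $U$.

Now replace the interior spins of each cluster by a configuration attaining $\epsilon(K)$, rotated rigidly so that its one boundary spin has the direction already assigned. No other triangle is affected, so this is the required state. On the infinite lattice it is a ground state, in the sense that no change of finitely many spins lowers its energy.

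Equation (10) and the Cauchy–Schwarz inequality give $\epsilon(K)\ge1/|K|$. Applying result 1 to the interior spins of $K$ alone leaves only the boundary spin uncompensated, so $\epsilon(K)\le1$. A one-triangle cluster is an orphan triangle [12]. It holds a single spin and is at its own minimum, $|\mathbf L_v|=1$. In a larger cluster every triangle has at least two spins and could close by itself, but $\epsilon(K)>0$. This completes result 2.

Twisted boundary conditions amount to rotations $R_e$ on the edges which cross two seams of the torus. The flow theorem allows them. Inside a cluster which does not wind round the torus, they can be removed by rotating the frame of each triangle. The value of $\epsilon(K)$ and the construction above are then unchanged, which completes result 3.

For result 4, take a large parallelogram of triangles. The minimum of $\sum|\mathbf L_v|^2$ over it is at least the sum of $\epsilon(K)$ over the clusters which it contains. By result 2, the minimum is at most the sum over the clusters which it meets. Clusters are disjoint and connected and have $\epsilon\le1$, so the two sums differ by at most the perimeter. Other boundary conditions also change the energy only by an amount of the order of the perimeter. There are two triangles for every three sites, and the ergodic theorem gives, for every $x$,

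$$\frac{h(x)}J=-(1-x)+\frac13\left\langle\frac{\epsilon(K_0)}{|K_0|}\right\rangle . \tag{11}$$

Here $K_0$ is the cluster containing a given triangle, and the ratio is taken to be zero if there is none. Orphan triangles have probability $3x^2(1-x)$, and with $-(1-x)$ they give the first term of Eq. (3).

The next cluster is Henley's one-eared hexagon, a ring of six spins with five of its six outer sites vacant. Its density per site is $2x^5(1-x)^7$. Number the ring spins from 0 to 5, with the ear between 5 and 0, and put $\mathbf u_i=(-1)^i\mathbf S_i$. After optimizing the outer spin, we must minimize

$$\sum_{i=0}^4|\mathbf u_i-\mathbf u_{i+1}|^2+\big(1-|\mathbf u_0-\mathbf u_5|\big)^2 .$$

The minimum is at most 1, so the angle $\theta$ between consecutive $\mathbf u_i$ is at most $\pi/3$. In this range $2-2\cos\theta$ is increasing and convex. For given $\mathbf u_0$ and $\mathbf u_5$, the optimum therefore has equal steps along a shortest arc. If each step has chord $y$, then $|\mathbf u_0-\mathbf u_5|=5y-5y^3+y^5$, and

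$$\epsilon_6=\min_{0\le y\le2\sin(\pi/10)}\left[5y^2+(1-5y+5y^3-y^5)^2\right]\simeq0.1748 , \tag{12}$$

attained at $y\simeq0.168$. This gives the second term of Eq. (3).

The cycles of any other cluster surround, between them, at least two hexagon centers. A cycle around a center meets the six straight kagome lines which border that hexagon. Two different hexagons are bordered by at least eight lines in all. Each such line leaves the cluster for the unbounded exterior at two sites, and each site lies on two lines. The outer boundary of the cluster therefore has $p\ge8$ sites.

These sites form a simple cycle in the dual triangular lattice, and all but at most one of them are vacant. Different clusters give different cycles. There are at most $5^{p-2}/p$ cycles of length $p$ per kagome site, and each is so vacated with probability at most $p\,x^{p-1}$. Since $\epsilon\le1$,

$$0\le r(x)\le\frac12\sum_{p\ge8}5^{p-2}x^{p-1}=\frac{5^6x^7}{2(1-5x)} ,$$

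as claimed.

In conclusion, vacancies never generate an energetic interaction between distinct clusters. The breakdown envisaged in Ref. [4], in which frustrated clusters merge into an infinite one, does not occur for vacancies at any concentration. Every ground state of a finite sample has $\mathbf L_v=0$ outside the clusters. Away from clusters of more than one triangle, the local fields thus take only the values $2J$, $J$ and $0$ found by Huber and Ching [13]. Sensitivity to twisted boundary conditions is a standard diagnostic of spin glass order [14], and in the samples of result 3 it is exactly zero. The proofs of results 1 to 3 use only that each spin is shared by two units of a bipartite network. They therefore apply equally to the pyrochlore, hyperkagome and pyrochlore-slab lattices with uniform exchange.

The cut condition is sufficient but not necessary for a given set of lengths. It excludes an isolated spin longer than its neighbors, and also a triangle containing one host spin and two shorter impurities. We have not settled the rule of satisfied clusters for a general distribution of lengths. Nor do our results address metastable states, or thermal and quantum fluctuations, any of which may matter for the observed freezing.
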